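\documentclass[11pt,reqno]{amsart}
\usepackage[width=150mm,height=220mm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust]{cite}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\rmd{\mathrm d}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\bbC{\mathbb C}
\def\cR{\mathcal R}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\odd{\mathrm{odd}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Necessary Density for Gabor Phase Retrieval on Arbitrary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no subset of the time-frequency plane with upper Beurling
density less than $16/5$ does Gabor phase retrieval on $L^2(\mathbb R)$.
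The set is not assumed to be separated, structured or generic. Hence
twice the Nyquist density, the bound given by the complement property,
is not enough for any choice of sampling locations, and neither is three
times the Nyquist density. For sets whose points come in shrinking groups
of even size, we determine the critical density exactly: it equals $4$.
In particular, the infimum of the densities of all phase-retrieval sets
lies between $16/5$ and $4$. The counterexamples are obtained by gluing
solutions of real-linear interpolation problems on large squares.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper asks how many magnitude samples per unit area are needed to
determine a signal from its Gabor transform when the samples may be
placed anywhere. With phases, the critical density is one. Our main
result is that without phases every sampling set needs density at least
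$16/5$.

Let $\varphi(x)=e^{-\pi x^2}$. The Gabor transform of $f\in L^2(\bbR)$ is
\[
 V_\varphi f(t,\omega)=\int_{\bbR}f(x)\varphi(x-t)e^{-2\pi ix\omega}\,\rmd x.
\]
A set $\Lambda\subset\bbR^2$ \emph{does Gabor phase retrieval} if any
$f_1,f_2\in L^2(\bbR)$ with $|V_\varphi f_1|=|V_\varphi f_2|$ on
$\Lambda$ differ by a unimodular constant factor. The upper Beurling
density of $\Lambda$ is
\[
 D^+(\Lambda)=\limsup_{r\to\infty}\ \sup_{Q}\frac{\#(\Lambda\cap Q)}{r^2},
\]
where $Q$ runs over the translates of $[0,r)^2$.

For complex samples, the role of the Nyquist density one was established
by Lyubarskii, Seip and Wallst\'en
\cite{Lyubarskii1992,Seip1992,SeipWallsten1992}. For magnitudes, no
lattice gives uniqueness \cite{AlaifariWellershoff2022,GrohsLiehr2022},
and the positive results use irregular sets. Grohs and Liehr
\cite{GrohsLiehr2025} introduced square-root lattices. Chen, Lu and Sun
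\cite{ChenLuSun2025} classified all power lattices and studied samples
on two or three lines. The uniqueness sets in these two papers have
infinite Beurling density. Grohs, Liehr and Rathmair
\cite{GrohsLiehrRathmair2025a} reached every density greater than $12$
with shrinking triples of points, and raised the problem of finding the
range of possible densities. De Dios Pont, Greilhuber, Liehr and Taylor
\cite{DeDiosPont2026} then produced uniformly discrete phase-retrieval
sets. For suitable families of windows spanned by the first two Hermite
functions, Sun and Zhou \cite{SunZhou2026} found a sharp density
condition, improving on \cite{GrohsLiehrRathmair2025b}.

Much less is known about necessary conditions that apply to all sets.
It is shown in \cite{ChenLuSun2025} that the counting function of a
phase-retrieval set has growth exponent at least two. The complement
property of Balan, Casazza and Edidin \cite{Balan2006} gives
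$D^+(\Lambda)\ge2$: a sparser set splits into two sets of density less
than one, and if $V_\varphi u$ vanishes on the first and $V_\varphi v$
on the second, then $u+v$ and $u-v$ have the same sampled magnitudes.
We know of no better bound in the literature. Our first theorem shows
that the true threshold is substantially higher.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\bbR^2$ satisfy $D^+(\Lambda)<16/5$. Then $\Lambda$
does not do Gabor phase retrieval. More precisely, there are linearly
independent $f_1,f_2\in L^2(\bbR)$ such that
\[
 |V_\varphi f_1(t,\omega)|=|V_\varphi f_2(t,\omega)|,
 \qquad (t,\omega)\in\Lambda,
\]
and $|V_\varphi f_j(t,\omega)|\le Ce^{-c(t^2+\omega^2)}$ on $\bbR^2$ for
some $C,c>0$.
\end{theorem}

In $\bbC^N$, a linear-algebra argument of Finkelstein
\cite{Finkelstein2004} shows that $3N-2$ intensities are necessary. The
topological bound of Heinosaari, Mazzarella and Wolf
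\cite{Heinosaari2013} is $4N-O(\log N)$, and $4N-4$ generic intensities
suffice \cite{Conca2015}. These lower bounds do not pass to the Gabor
setting by truncation. They give a counterexample for each bounded part
of $\Lambda$, but give no control on where it is concentrated, so the
counterexamples may escape to infinity as the part grows. We instead
construct local solutions that are stable enough to be glued together.

Can shrinking groups of points, as used in
\cite{GrohsLiehrRathmair2025a}, bring the density down to $16/5$? The
next theorem says that they cannot. A \emph{grouping} of $\Lambda$ is a
partition into finite sets, called groups, such that for each $\eta>0$
only finitely many groups have diameter greater than $\eta$. Let
$\Lambda_\odd$ consist of one point from each group of odd cardinality.

\begin{theorem}\label{thm:group}
Suppose that $\Lambda\subset\bbR^2$ has a grouping with
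\begin{equation}\label{eq:weighted}
 \limsup_{r\to\infty}\ \sup_Q
 \frac{\#(\Lambda\cap Q)+\frac14\#(\Lambda_\odd\cap Q)}{r^2}<4,
\end{equation}
where $Q$ runs over the translates of $[0,r)^2$. Then the conclusion of
Theorem~\ref{thm:main} holds.
\end{theorem}

Theorem~\ref{thm:main} is the case in which every group is a single
point. The constant in \eqref{eq:weighted} is the best possible.

\begin{theorem}\label{thm:sharp}
For every $D>4$ there is a set $\Lambda$ with $D^+(\Lambda)<D$ that does
Gabor phase retrieval and has a grouping into groups of even cardinality.
\end{theorem}

We record the resulting bounds.

\begin{corollary}\label{cor:main}
Consider the sets $\Lambda\subset\bbR^2$ that do Gabor phase retrieval.
\begin{enumerate}
\item The infimum of $D^+(\Lambda)$ over all of them lies in $[16/5,4]$.
\item The infimum over those with a grouping into groups of even
cardinality equals $4$.
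\item Those with a grouping into triples satisfy $D^+(\Lambda)\ge48/13$.
\item Each of them contains two distinct points at distance less than
$0.61$.
\end{enumerate}
\end{corollary}

Part (4) uses the hexagonal packing bound
$D^+(\Lambda)\le2/(\sqrt3\,d^2)$ for $d$-separated sets. We expect the
infimum in (1) to be $4$, but we do not prove this. For arbitrary sets
the gap between $16/5$ and $4$ remains open.

As in \cite{ChenLuSun2025}, the proof of Theorem~\ref{thm:group} seeks
two linearly independent Fock functions $U_1,U_2$ satisfying one real
condition at each sample, namely $\re(U_1\overline{U_2})=0$. We tile the
plane by large squares of two colours. On a square of the first colour
we vary only $U_1$, and on a square of the second colour only $U_2$.
The problem is then real-linear up to exponentially small errors. The
starting pair has essentially disjoint supports, like the pairs that
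cause instability in \cite{Alaifari2019,GrohsRathmair2019}.

Each of $U_1,U_2$ may have about one zero per unit area, and we spend
these zeros in two ways. A zero of the function being varied costs only
$1/2$ on average, since that function is varied on half of the squares.
With one such zero for every four samples, we solve at least $7/16$ of
the conditions. This step uses the reweighting of Barthe and Forster
\cite{Barthe1998,Forster2002} and an average over factors $e^{sz}$. A
pole placed at a sample costs $1$, and we show that such poles can be
chosen to solve three further conditions each. Here we take $|s|$ large,
in the spirit of Thomas's complex quasi-momentum method
\cite{Thomas1973}. The cost per sample is therefore
\[
 \frac12\cdot\frac14+\frac13\cdot\frac9{16}=\frac5{16}.
\]

Section~\ref{sec:cluster} reduces the conditions on a small cluster of
samples to a normal form. Section~\ref{sec:square} solves the linear
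problem on a square, and Section~\ref{sec:global} glues the solutions.
Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} by combining a
local form of Jaming's two-line argument \cite{Jaming2014} with a zero
count for the Wronskian, as in
\cite{GrohsLiehrRathmair2025b,SunZhou2026}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and records a growth estimate. We write
$D(a,r)$ for the open disk with centre $a$ and radius $r$.

\subsection{The Bargmann transform}

The Fock space $F^2(\bbC)$ consists of the entire functions with
$\|F\|^2=\int_\bbC|F|^2e^{-\pi|z|^2}\,\rmd A<\infty$. They satisfy
$|F(z)|\le\|F\|e^{\pi|z|^2/2}$. The Bargmann transform $\mathcal B$ is
unitary from $L^2(\bbR)$ onto $F^2(\bbC)$, and
\[
 |V_\varphi f(t,\omega)|=2^{-1/4}e^{-\pi|z|^2/2}|\mathcal Bf(z)|,
 \qquad z=t-i\omega;
\]
see \cite[Chapter~3]{Groechenig2001}. We regard $\Lambda$ as a subset of
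$\bbC$ through this map, which preserves distances and densities. Since
\[
 |U_1+U_2|^2-|U_1-U_2|^2=4\re(U_1\overline{U_2}),
\]
Theorem~\ref{thm:group} will follow once we find linearly independent
entire functions $U_1,U_2$ and a number $\tau<\pi/2$ such that
\begin{equation}\label{eq:goal}
 |U_1(z)|+|U_2(z)|\le Ce^{\tau|z|^2}\quad(z\in\bbC),\qquad
 \re(U_1\overline{U_2})=0\quad\text{on }\Lambda.
\end{equation}
Finitely many points of $\Lambda$ may be ignored, because we can
multiply both functions by a polynomial vanishing at them.

\subsection{Products with evenly distributed zeros}

Fix $h>0$. For $\omega\in h(\bbZ+i\bbZ)$, let $Z_\omega$ be a list of at
most $M$ points in the closed square with centre $\omega$ and side $h$.
Repetitions are allowed. Put
\begin{equation}\label{eq:product}
 P_Z(z)=\prod_{b\in Z_0}(z-b)\ \prod_{\omega\ne0}\ \prod_{b\in Z_\omega}
 \Big(1-\frac zb\Big)\exp\Big(\frac zb+\frac{z^2}{2\omega^2}\Big).
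\end{equation}
Since $b^{-2}-\omega^{-2}=O(|\omega|^{-3})$, this is an entire function
with exactly the listed zeros. Concatenating lists multiplies the
products. The following estimate is of a standard type; compare
\cite{SeipWallsten1992}.

\begin{lemma}\label{lem:product}
If every $Z_\omega$ has exactly $M$ points, then
\[
 \log|P_Z(z)|\le\frac{\pi M}{2h^2}|z|^2+O(|z|\log|z|),\qquad|z|\to\infty.
\]
\end{lemma}

\begin{proof}
Replacing each $b\in Z_\omega$ by $\omega$ gives $\sigma^M$, where
$\sigma$ is the Weierstrass function of the square lattice. It satisfies
$|\sigma(z)|\le Ce^{\pi|z|^2/(2h^2)}$; see \cite{SeipWallsten1992}. Let
$z$ be at distance at least $h/4$ from the lattice, and compare
corresponding factors. If $|\omega|\ge2|z|+4h$, the logarithm of their
ratio is $O(|z|^2/|\omega|^3)$, because the derivative of
$\log(1-z/b)+z/b$ in $b$ is $z^2/(b^2(b-z))$. For the other
$\omega\ne0$, the logarithm of the modulus of the ratio is at most
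\[
 C\big(|z-\omega|^{-1}+|\omega|^{-1}+|z|\,|\omega|^{-2}\big).
\]
These bounds sum to $O(|z|\log|z|)$. The maximum principle extends the
estimate to the omitted disks.
\end{proof}

\subsection{Residue pairings}

Given $a\in\bbC$ and a radius $\rho>0$, put $D_a=D(a,\rho)$ and
\[
 \langle\mu,g\rangle_a=\frac1{2\pi i}\oint_{\partial D_a}\mu(z)g(z)\,\rmd z.
\]
Let $\|\cdot\|_a$ be the $L^2$ norm for normalized arc length on
$\partial D_a$, and let $\Pi_a$ be the orthogonal projection onto the
negative powers of $z-a$. If $g$ is holomorphic near $\overline{D_a}$,
then $\langle\Pi_a\mu,g\rangle_a=\langle\mu,g\rangle_a$.

For a polynomial $p$ with zeros in $D_a$, set
\[
 J(p)=\{q/p:\ q\text{ a polynomial},\ \deg q<\deg p\}.
\]
The pairing of $J(p)$ with a holomorphic $g$ depends only on the
remainder of $g$ modulo $p$, and is nondegenerate on such remainders.
For an entire function $\psi$, the map $\mu\mapsto\Pi_a(e^\psi\mu)$ is a
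linear automorphism of $J(p)$, with inverse
$\mu\mapsto\Pi_a(e^{-\psi}\mu)$. For a real subspace $R\subset J(p)$ and
$s\in\bbC$, we write
\[
 R[s]=\{\Pi_a(e^{sz}\mu):\mu\in R\}.
\]

\section{Real conditions on a small cluster}\label{sec:cluster}

In this section we show that a suitable factor $e^{sz}$ turns any $k$
real conditions on a small cluster into approximately $\lfloor k/2\rfloor$
complex conditions, with one real condition left over when $k$ is odd.
For $|u|=1$, define the real $k$-dimensional space
\[
 M_a(k,u)=\Big\{\sum_{j=1}^{\lfloor k/2\rfloor}\frac{c_j}{(z-a)^j}
 +\frac{tu}{(z-a)^{\lfloor k/2\rfloor+1}}\Big\},
\]
where $c_j\in\bbC$, and where $t\in\bbR$ if $k$ is odd and $t=0$ if $k$
is even. Expanding the exponential at $a$ gives
\begin{equation}\label{eq:model}
 M_a(k,u)[s]=M_a(k,ue^{i\im(sa)}).
\end{equation}

\begin{lemma}\label{lem:local}
Given $K\ge1$ and $\rho,\theta>0$, there are $s_0,\eta>0$ with the
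following property. Let $p$ be monic of degree at most $2K$, with zeros
in $\overline{D(a,\eta)}$, and let $R\subset J(p)$ be a real subspace of
dimension $k\ge1$. For every $s\in[-s_0,s_0]^2$ outside a set of relative
measure at most $\theta$, there is a unimodular $u$ such that
\begin{equation}\label{eq:close}
 \operatorname{dist}(\mu,R[s])\le\theta\|\mu\|_a,\qquad\mu\in M_a(k,u).
\end{equation}
\end{lemma}

\begin{proof}
A constant factor $e^{sa}$ only rotates $u$, so we may take $a=0$.
Suppose first that $p$ is a power of $z$. Identify $\mu\in J(z^{2K})$
with the polynomial $t\mapsto\langle\mu,e^{tz}\rangle_0$ of degree less
than $2K$. Then $R[s]=\{P(s+\cdot):P\in R\}$. With $n=\lfloor k/2\rfloor$,
the space $M_0(k,u)$ consists of the polynomials of degree less than $n$,
to which $\bbR ut^n$ is added when $k$ is odd.

\textit{Step 1.} We claim that, for almost every $s$,
\begin{itemize}
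\item[($*$)] the map $R\to\bbC^n$ giving the first $n$ Taylor
coefficients at $s$ is onto, and for odd $k$ its kernel is spanned by a
polynomial vanishing to order exactly $n$ at $s$.
\end{itemize}
Let $R_j(s)$ consist of the elements of $R$ vanishing to order at least
$j$ at $s$. It is the kernel of a real matrix that is polynomial in
$\re s,\im s$. Hence, on an open set of full measure, every $R_j(s)$ has
constant dimension and depends smoothly on $s$. Let $N$ be the largest
index with $R_N(s)\ne0$ on this set. Locally, choose a smooth family
\[
 P_s(t)=(t-s)^Nh(s,t)\in R,\qquad h(s,s)\ne0.
\]
Let $1\le j\le N$ and $|\alpha|=1$. Differentiate $j$ times with respect
to $s$, in the real directions $\alpha,1,\ldots,1$ of the plane. Since
$R$ is a real vector space, the result belongs to $R$. Its leading term
at $t=s$ is
\[
 (-1)^j\frac{N!}{(N-j)!}\,\alpha\,h(s,s)\,(t-s)^{N-j}.
\]
Thus every complex leading coefficient occurs at each order below $N$.
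Since $R_{N+1}(s)=0$, the space $R_N(s)$ has dimension one or two.
Hence $k=2N+1$ or $k=2N+2$, and ($*$) follows.

\textit{Step 2.} Suppose that no $s_0$ works. Then there are
$\Sigma_l\to\infty$ and spaces $R^l$ of the same dimension $k$ whose
exceptional sets have relative measure greater than $\theta$ in
$[-\Sigma_l,\Sigma_l]^2$. After passing to a subsequence, the spaces
$\widetilde R^l=\{P(\Sigma_l\,\cdot):P\in R^l\}$ converge in the
Grassmannian to a space $\widetilde R$.

Fix $s\in[-1,1]^2$ at which $\widetilde R$ satisfies ($*$). For large
$l$, the space $\widetilde R^l[s]$ contains polynomials
\[
 \alpha t^j+O(t^n),\qquad 0\le j<n,\quad\alpha\in\{1,i\},
\]
and, for odd $k$, a polynomial $u_lt^n+O(t^{n+1})$ with $|u_l|=1$. All
their coefficients are bounded independently of $l$. Replace $t$ by
$t/\Sigma_l$ and multiply by $\Sigma_l^j$ or $\Sigma_l^n$, respectively.
We obtain elements of $R^l[\Sigma_ls]$ within $O(1/\Sigma_l)$ of
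$\alpha t^j$ and $u_lt^n$. So $\Sigma_ls$ is not exceptional for $R^l$
when $l$ is large. This holds for almost every $s$, and bounded
convergence gives a contradiction.

\textit{Step 3.} For general $p$, let $R^0$ be the image of $R$ under
multiplication by $p/z^{\deg p}$, which is $1+O(\eta)$ on the circle.
The map $\mu\mapsto\Pi_0(e^{sz}\mu)$ and its inverse have norm at most
$e^{|s|\rho}$. Hence every $\mu\in R^0[s]$ is within
$C\eta e^{2|s|\rho}\|\mu\|_0$ of $R[s]$. Choose $s_0$ by the case already
proved, with a smaller value of $\theta$, and then choose $\eta$ small.
\end{proof}

We shall apply the lemma to spaces $R_a$ indexed by a finite set $A$. By
averaging, a single $s\in[-s_0,s_0]^2$ satisfies \eqref{eq:close} for all
but at most $\theta\,\#A$ indices. We call the remaining indices
\emph{bad} and the others \emph{good}.

\section{Interpolation on a large square}\label{sec:square}

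In this section we solve the linear problem on one square. Fix an integer
$K\ge1$ and numbers $0<\rho\le1/4$ and $0<\delta<1$. The letters $C,c$
denote positive constants depending only on $K,\rho,\delta$. The letter
$C'$ may depend on further fixed parameters. None of them depends on the
side length $L$, the configuration, or the spaces $R_a$ introduced below.

Let $0<\eta\le\rho/4$. An \emph{$(L,\eta)$-configuration} consists of a
set $A\subset[-L/2,L/2]^2$ of centres at mutual distances at least
$4\rho$ and, for each $a\in A$, a cluster
$S_a\subset\overline{D(a,\eta)}$ of $k_a$ points, $1\le k_a\le K$. Put
\[
 p_a(z)=\prod_{\lambda\in S_a}(z-\lambda),\qquad m=\sum_{a\in A}k_a,
 \qquad m_1=\#\{a:k_a\text{ is odd}\}.
\]
Note that $\#A\le m\le CL^2$.

Cover the square by a grid of disjoint boxes of side $7/\sqrt\delta$.
For large $L$, at most $\delta L^2/40$ boxes are needed. In each box,
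split the centres with odd $k_a$ into quadruples, leaving at most three
unused. Let $\nu$ be the number of quadruples. Write their union as
$T=T_1\cup T_2\cup T_3\cup T_4$, where each $T_i$ contains one point of
every quadruple. Define
\[
 n_a=\begin{cases}\lfloor k_a/2\rfloor+1,&a\in T_1,\\
 \lfloor k_a/2\rfloor,&a\notin T_1.\end{cases}
\]
These numbers are fixed once the configuration and its quadruples are
chosen, and
\begin{equation}\label{eq:n}
 m_1-\frac{3\delta L^2}{40}\le4\nu\le m_1,\qquad
 \sum_{a\in A}n_a\le\frac m2-\frac{m_1}4.
\end{equation}

For $B\subset A$, a meromorphic function $f$ is \emph{$B$-admissible} if
$f\prod_{a\in A}(z-a)^{n_a}\prod_{a\in B}p_a$ is entire and
\[
 \|f\|_*:=\sup\Big\{|f(z)|e^{-\sqrt L|z|}:z\notin\bigcup_{a\in A}D_a\Big\}
 <\infty.
\]
We write $f_a=(z-a)^{n_a}f$. For $a\notin B$, this function is
holomorphic near $\overline{D_a}$.

Finally, let $R_a\subset J(p_a)$ be arbitrary real subspaces of dimension
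$k_a$. Their orthogonal sum $\cR=\bigoplus_aR_a$, with the norms
$\|\cdot\|_a$, is a real Hilbert space of dimension $m$. Dual spaces are
taken over $\bbR$.

\begin{proposition}\label{prop:square}
Given $K,\rho,\delta$ and $\gamma>0$, there are $0<\eta\le\rho/4$ and
$L_0$ such that the following holds for $L\ge L_0$, every
$(L,\eta)$-configuration and every choice of the spaces $R_a$. There are
a set $B\subset A$ with
\begin{equation}\label{eq:B}
 \sum_{a\in B}k_a\le\frac3{16}m_1+3K\delta L^2
\end{equation}
and a real-linear map $x\mapsto f^x$ from
$\big(\bigoplus_{a\notin B}R_a\big)^*$ to the $B$-admissible functions,
such that $\|f^x\|_*\le e^{\gamma L^2}\|x\|$ and
\[
 \re\langle\mu_a,f^x_a\rangle_a=x(\mu_a),\qquad
 a\notin B,\quad\mu_a\in R_a.
\]
\end{proposition}

We say that $x\in\cR^*$ is \emph{$B$-attainable with bound $b$} if there
is a $B$-admissible $f$ with $\|f\|_*\le b$ such that
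\[
 x(\mu)=\sum_{a\notin B}\re\langle\mu_a,f_a\rangle_a
\]
for all $\mu\in\cR$ whose components in $B$ vanish. This property is
preserved when $B$ is enlarged, and the bounds add under linear
combinations.

\subsection{The conditions solved by zeros}

\begin{lemma}\label{lem:zeros}
If $\eta$ is sufficiently small and $L$ is sufficiently large, then
$\cR^*$ has a subspace of dimension at least
$m-\frac9{16}m_1-\delta L^2$ whose unit vectors are
$\emptyset$-attainable with bound $e^{C'L}$.
\end{lemma}

\begin{proof}
For $r\in\bbC^{T_1}$, put $g(z)=\sum_{b\in T_1}r_b/(z-b)$. Define
$y=Yr\in\bbC^T$ by $y_a=r_a$ for $a\in T_1$ and $y_a=g(a)$ for
$a\in T\setminus T_1$. Steps 1--3 concern the matrix $Y$ and are not
needed if $\nu=0$.

\textit{Step 1.} For $I\subset T$ with $\#I=\nu$, let $\Delta_I$ be the
minor of $Y$ with rows $I$. We claim that
\begin{equation}\label{eq:minors}
 \log|\Delta_I|^2\le CL^2\quad\text{for all }I,\qquad
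 \log|\Delta_{T_i}|^2\ge-CL^2\quad(1\le i\le4).
\end{equation}
Put $e=\mathbf 1_I-\mathbf 1_{T_1}$. Cauchy's determinant formula gives
\[
 \log|\Delta_I|^2=\sum_{a\ne b}e_ae_b\log|a-b|.
\]
Let $\chi_a$ be the uniform probability density on $D(a,\rho)$, and put
$\chi=\sum_ae_a\chi_a$. Let $\Phi=\chi*\log(1/|\cdot|)$. The disks are
disjoint and $\int\chi=0$, so the mean value property and Green's formula
give
\[
 \mathcal E:=\frac1{2\pi}\int|\nabla\Phi|^2=\int\Phi\chi
 =-\log|\Delta_I|^2+O(L^2).
\]
Since $\mathcal E\ge0$, the upper bound follows. If $I=T_i$, then $\chi$
is a sum of differences $\chi_a-\chi_b$ with $a,b$ in the same quadruple.
Such a difference is the divergence of the vector field
$(b-a)\int_0^1\chi_{b+t(a-b)}\,\rmd t$. These fields are bounded and their
supports have bounded overlap. Hence $\chi=\operatorname{div}X$ with
$\|X\|_2^2\le CL^2$. Integration by parts gives
$\mathcal E\le(2\pi\mathcal E)^{1/2}\|X\|_2$, and the lower bound follows.

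\textit{Step 2.} We rescale the rows of $Y$ as in
\cite{Barthe1998,Forster2002}, with a penalty that keeps the weights
bounded. For $w\in\bbR^T$, write $w(I)=\sum_{a\in I}w_a$ and
\[
 F(w)=\log\sum_{\#I=\nu}e^{w(I)}|\Delta_I|^2-\frac14w(T).
\]
By \eqref{eq:minors}, $F(0)\le CL^2$. Bounding the sum below by the
geometric mean of the four terms $I=T_i$ gives $F(w)\ge-CL^2$ for all
$w$. By the Cauchy--Binet formula, the sum equals $\det(Y^*e^wY)$, where
$e^w$ is diagonal. Therefore
\[
 \frac{\partial F}{\partial w_a}=P_{aa}-\frac14,
\]
where $P$ is the orthogonal projection of $\bbC^T$ onto
$E=e^{w/2}Y\bbC^{T_1}$.

Given $M>0$, let $w$ minimize $F(w)+\|w\|^2/(2M)$. Then
$w_a=M(\frac14-P_{aa})$, so $|w_a|\le M$. Comparison with $w=0$ gives
$\|w\|^2\le CML^2$. Since $\sum_aP_{aa}=\nu$ and $\#T=4\nu$,
\begin{equation}\label{eq:diag}
 \sum_aP_{aa}^2=\frac\nu4+\sum_a\Big(P_{aa}-\frac14\Big)^2
 \le\frac\nu4+\frac{CL^2}M.
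\end{equation}

\textit{Step 3.} Let $u_a$, $a\in A$, be any unimodular numbers. We claim
that there is $s'$ with $|s'|\le C$ such that, with
$v_a=u_ae^{i\im(s'a)}$,
\begin{equation}\label{eq:realpart}
 \sum_{a\in T}|\re(v_a(Yr)_a)|^2\ge c\|r\|^2
\end{equation}
on a real subspace of $\bbC^{T_1}$ of codimension at most
$\nu/4+\delta L^2/4$.

For $y\in E$ we have
\[
 \sum_a|\re(v_ay_a)|^2=\frac12\Big(\|y\|^2+\re\sum_av_a^2y_a^2\Big).
\]
In an orthonormal basis of $E$, the form $\sum_av_a^2y_a^2$ has a complex
symmetric matrix. Let $\sigma_1,\ldots,\sigma_\nu\in[0,1]$ be its singular
values. By the Takagi factorization \cite[Section~4.4]{HornJohnson2013},
the real part of the form has eigenvalues $\pm\sigma_j$. Computing the
Hilbert--Schmidt norm of the matrix gives
\[
 \sum_j\sigma_j^2=\sum_{a,b}v_a^2\,\overline{v_b}^{\,2}P_{ab}^2.
\]
Average over $s'\in[-s_1,s_1]^2$. For $a\ne b$, the mean of
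$e^{2i\im(s'(a-b))}$ has modulus at most $C/s_1$. Also
$\sum_{a,b}|P_{ab}|^2=\nu$. By \eqref{eq:diag}, some $s'$ satisfies
\[
 \sum_j\sigma_j^2\le\frac\nu4+CL^2\Big(\frac1M+\frac1{s_1}\Big).
\]
Fix $M,s_1$ large and $t>0$ small, depending only on $K,\rho,\delta$.
Then at most $\nu/4+\delta L^2/4$ of the $\sigma_j$ exceed $1-t$. On a
real subspace of $E$ with at most this codimension,
$\sum_a|\re(v_ay_a)|^2\ge\frac t2\|y\|^2$. The diagonal matrix $e^{w/2}$
is real, $|w_a|\le M$, and $\|Yr\|\ge\|r\|$. This proves
\eqref{eq:realpart}.

\textit{Step 4.} Let $f$ be rational, vanish at infinity, and have poles
only at the centres, of order at most $n_a$ at $a$. Denote by $\|f\|_c$
the Euclidean norm of its partial fraction coefficients. Write $f=g+h$,
where $g$ is as above and $h$ has zero residues on $T_1$. The functions
$h$ form a space of real dimension $2\sum_a\lfloor k_a/2\rfloor=m-m_1$.

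Let $x_{a,j}(f)$ be the $j$th Taylor coefficient of $f_a$ at $a$. The
numbers $x_{a,j}(f)$ with $j<\lfloor k_a/2\rfloor$ are exactly the partial
fraction coefficients of $h$. For $a\in T$ we have
$x_{a,\lfloor k_a/2\rfloor}(g)=(Yr)_a$. Put
\[
 N_a(f)^2=\sum_{j<\lfloor k_a/2\rfloor}|x_{a,j}(f)|^2
 +\big|\re\big(v_ax_{a,\lfloor k_a/2\rfloor}(f)\big)\big|^2,
\]
where the last term is omitted for even $k_a$. Thus $N_a(f)$ is comparable
to the norm of the functional $\re\langle\cdot,f_a\rangle_a$ on
$M_a(k_a,v_a)$.

We restrict $r$ to the subspace from Step 3. We also require, for $g$ and
for $h$, that the principal parts at the centres in each box sum to
$O(z^{-3})$ at infinity. This imposes at most eight real conditions per
box. On $\partial D_a$, the contribution of a box at distance $d$ from
$a$ is then at most $C(1+d)^{-3}$ times the norm of its coefficients.
Schur's test gives
\begin{equation}\label{eq:schur}
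 \sum_a\|g\|_a^2\le C\|g\|_c^2,\qquad\sum_a\|h\|_a^2\le C\|h\|_c^2.
\end{equation}
Now $\|h\|_c^2\le\sum_aN_a(f)^2$, and \eqref{eq:realpart} and
\eqref{eq:schur} give
\[
 c\|g\|_c^2\le2\sum_aN_a(f)^2
 +2\sum_{a\in T}|x_{a,\lfloor k_a/2\rfloor}(h)|^2
 \le2\sum_aN_a(f)^2+C\|h\|_c^2.
\]
Consequently,
\begin{equation}\label{eq:modelbound}
 \|f\|_c^2\le C\sum_aN_a(f)^2.
\end{equation}

\textit{Step 5.} All constants so far are independent of the numbers
$u_a$. Let $\theta$ be small, with $K\theta\,\#A\le\delta L^2/4$. Apply
Lemma~\ref{lem:local} to the spaces $R_a$. This fixes $\eta$ and gives $s$
and the numbers $u_a$ for good $a$. For bad $a$, put $u_a=1$. Choose $s'$
by Step 3, and impose the further conditions $N_a(f)=0$ for bad $a$. By
\eqref{eq:n}, the remaining functions $f$ form a real space of dimension
at least
\[
 m-m_1+\frac74\nu-\Big(\frac14+\frac15+\frac14\Big)\delta L^2
 \ge m-\frac9{16}m_1-\delta L^2.
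\]
For such $f$, define $x\in\cR^*$ by
\[
 x(\mu)=\sum_a\re\langle\mu_a,e^{(s+s')z}f_a\rangle_a.
\]
The map $\mu\mapsto\Pi_a(e^{s'z}\mu)$ has condition number at most
$e^{2|s'|\rho}\le C$. So \eqref{eq:model} and \eqref{eq:close} show that,
for good $a$, each $\mu\in M_a(k_a,v_a)$ is within $C\theta\|\mu\|_a$ of
$R_a[s+s']$. Since $|e^{\pm(s+s')z}|\le e^{C'L}$ on the disks,
\[
 N_a(f)\le e^{C'L}\|x|_{R_a}\|+C\theta\|f\|_a.
\]
Together with \eqref{eq:schur} and \eqref{eq:modelbound}, this gives
$\|f\|_c\le e^{C'L}\|x\|+C\theta\|f\|_c$. Choose $\theta$ so that
$C\theta\le1/2$. Then $f\mapsto x$ is injective. For large $L$, the
function $e^{(s+s')z}f$ is $\emptyset$-admissible and
$\|e^{(s+s')z}f\|_*\le CL\|f\|_c\le e^{C'L}\|x\|$.
\end{proof}

\subsection{Three conditions for each pole}

For $\mu\in\cR$, put
\[
 \phi_a=(z-a)^{n_a}\mu_a,\qquad\widehat\mu=\sum_{a\in A}\Pi_a\phi_a.
\]
The rational function $\widehat\mu$ vanishes at infinity and has its poles
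in the clusters. Since $\widehat\mu-\phi_a$ is holomorphic in
$D(a,2\rho)$, we can write
\begin{equation}\label{eq:expansion}
 \widehat\mu=t_a+(z-a)^{n_a}(\mu_a+r_a),
\end{equation}
where $t_a$ is a polynomial in $z-a$ of degree less than $n_a$ and $r_a$
is holomorphic in $D(a,2\rho)$. Let $\Psi_a(\mu)\in\bbR^{3k_a}$ consist of
the coordinates of $\mu_a$ in an orthonormal basis of $R_a$, and the real
and imaginary parts of
\[
 \langle(z-a)^j/p_a,\,r_a\rangle_a,\qquad0\le j<k_a.
\]

\begin{lemma}\label{lem:rows}
The real and imaginary parts of the coefficients of $t_a$ are
$\emptyset$-attainable functionals of $\mu$, and the components of
$\Psi_a$ are $\{a\}$-attainable. Each has norm at most $CL$ and is
attainable with bound $C$.
\end{lemma}

\begin{proof}
Let $f$ be rational, vanish at infinity, and have its poles in $D_a$.
The residues of $\widehat\mu f$ sum to zero, so
\[
 \sum_{b\ne a}\langle\mu_b,f_b\rangle_b
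 =\sum_{b\ne a}\langle\widehat\mu,f\rangle_b=-\langle\widehat\mu,f\rangle_a.
\]
If $f=(z-a)^{-j}$ with $1\le j\le n_a$, it follows from
\eqref{eq:expansion} that
\[
 \sum_b\langle\mu_b,f_b\rangle_b
 =\langle\phi_a-\widehat\mu,f\rangle_a=-\langle t_a,f\rangle_a.
\]
If $f=(z-a)^{j-n_a}/p_a$ with $0\le j<k_a$, then $(t_a+\phi_a)f$ is
$O(z^{-2})$ at infinity and has all its poles in $D_a$. Its integral
vanishes, and hence
\[
 \sum_{b\ne a}\langle\mu_b,f_b\rangle_b=-\langle(z-a)^j/p_a,\,r_a\rangle_a.
\]
Apply these identities to $f$ and $if$ and take real parts. The
coordinates of $\mu_a$ are $\{a\}$-attainable with $f=0$. The bounds
follow from $|f|\le C$ outside $D_a$ and $\#A\le CL^2$.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $\gamma'>0$ and $\kappa=e^{-\gamma'L^2}$. If $\eta$ is sufficiently
small and $L$ is sufficiently large, then for every subspace
$\cC\subset\cR$ with $\dim\cC\ge\delta L^2$ there is $a\in A$ for which
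one of the following holds.
\begin{enumerate}
\item The real or imaginary part of a coefficient of $t_a$ has norm at
least $\kappa$ on $\cC$.
\item For every unit vector $\xi\in\bbR^{3k_a}$, the functional
$\xi\cdot\Psi_a$ has norm at least $\kappa$ on $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both alternatives fail for every $a$. Then, for
$\mu\in\cC$, we have $|t_a|\le C\kappa\|\mu\|$ on $\overline{D_a}$ and
$|\xi_a\cdot\Psi_a(\mu)|\le\kappa\|\mu\|$, where $\xi_a$ is a unit vector
independent of $\mu$.

\textit{Step 1.} The function $g_a=p_a(\mu_a+r_a)$ is holomorphic near
$\overline{D_a}$. Its remainder modulo $p_a^2$ belongs to
\[
 Y_a=\{q+p_ar:\ q/p_a\in R_a,\ \deg r<k_a\}.
\]
The formulas defining $\Psi_a$ give real coordinates on $Y_a$, and the
remainder has coordinates $\Psi_a(\mu)$. An element of $Y_a$ is bounded on
$\overline{D_a}$ by $C$ times the norm of its coordinates. Indeed, the
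matrix $\langle(z-a)^j/p_a,(z-a)^l\rangle_a$ has bounded entries, equal to
$0$ for $j+l<k_a-1$ and to $1$ for $j+l=k_a-1$.

Let $e_a\in Y_a$ have coordinates $(\xi_a\cdot\Psi_a(\mu))\xi_a$. Then
$|e_a|\le C\kappa\|\mu\|$ on $\overline{D_a}$, and the remainder of
$g_a-e_a$ lies in the hyperplane $\xi_a^\perp$ of $Y_a$. This hyperplane
has real dimension $3k_a-1$, while the space of all remainders has real
dimension $4k_a$. Its annihilator $R_a'\subset J(p_a^2)$ under
$\re\langle\cdot,\cdot\rangle_a$ therefore has dimension $k_a+1$, and
\begin{equation}\label{eq:annihilate}
 \re\langle\mu',g_a-e_a\rangle_a=0,\qquad\mu'\in R_a',\quad\mu\in\cC.
\end{equation}

Put $\varepsilon=\min\{\delta,\gamma'\}/100$ and
$\ell_a(z)=\varepsilon(2\bar az-|a|^2)$, so that
$\re\ell_a=\varepsilon|z|^2-\varepsilon|z-a|^2$. Let $\theta$ be small,
with $K\theta\,\#A\le\delta L^2/4$. Apply Lemma~\ref{lem:local} to the
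spaces $R_a''=\Pi_a(e^{-\ell_a}R_a')$, and let $s$ be the resulting
number. By \eqref{eq:annihilate}, the function
\[
 G_a=e^{\ell_a-sz}(g_a-e_a)
\]
is annihilated by $R_a''[s]$ under the real pairing. The space
$M_a(k_a+1,u)$ contains all complex multiples of $(z-a)^{-j}$ with
$1\le j\le\lceil k_a/2\rceil$. Thus, for good $a$,
\begin{equation}\label{eq:jets}
 |G_a^{(j)}(a)|\le C\theta\|G_a\|_a,\qquad0\le j<\lceil k_a/2\rceil.
\end{equation}

\textit{Step 2.} Let $d=\lfloor\delta L^2/4\rfloor$. The requirements
\[
 \mu_a=0\ \text{ for bad }a,\qquad
 \widehat\mu(z)=O(z^{-d-1})\ \text{ at infinity}
\]
are fewer than $\delta L^2$ real conditions. Choose a unit vector
$\mu\in\cC$ satisfying them. Set
\[
 \Omega=\overline{D(0,2L)}\setminus\bigcup_aD(a,\rho/2),\qquad
 \cM=\max_{z\in\Omega}|\widehat\mu(z)e^{-sz}|\,e^{\varepsilon|z|^2}.
\]
By \eqref{eq:expansion}, $\mu_a=\Pi_a((z-a)^{-n_a}(\widehat\mu-t_a))$.
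Hence $\|\widehat\mu\|_a\ge c/L$ for some $a$, and $\cM\ge e^{-C'L}$.

On $|z|=L$ we have $|\widehat\mu|\le CL$. The Schwarz lemma at infinity
gives $|\widehat\mu|\le CL2^{-d}$ on $|z|=2L$. Since
$4\varepsilon<\frac14\delta\log2$, the function defining $\cM$ is smaller
than $\cM$ on this outer circle for large $L$. Its logarithm is
subharmonic. So the maximum is attained on a circle $|z-a|=\rho/2$. For
this $a$, the function $F=e^{\ell_a-sz}\widehat\mu$ satisfies
\begin{equation}\label{eq:circles}
 \max_{|z-a|=\rho/2}|F|=\cM e^{-\varepsilon\rho^2/4},\qquad
 \max_{|z-a|=\rho}|F|\le\cM e^{-\varepsilon\rho^2}.
\end{equation}

\textit{Step 3.} If $a$ is bad, then $\mu_a=0$ and $F$ is holomorphic near
$\overline{D_a}$, contrary to \eqref{eq:circles}. Let $a$ be good. On the
annulus $\rho/2\le|z-a|\le\rho$, \eqref{eq:expansion} gives
\[
 F=\frac{(z-a)^{n_a}}{p_a}\,G_a
 +e^{\ell_a-sz}\Big(t_a+\frac{(z-a)^{n_a}}{p_a}\,e_a\Big).
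\]
The last term is $O(\kappa e^{\varepsilon L^2+C'L})=o(\cM)$ as
$L\to\infty$. It follows that $|G_a|\le C\cM$ on $\overline{D_a}$. By
\eqref{eq:jets},
\[
 G_a=(z-a)^{\lceil k_a/2\rceil}\widetilde G+O(\theta\cM),
\]
where $\widetilde G$ is holomorphic and $|\widetilde G|\le C\cM$. On the
annulus, $1/p_a=(z-a)^{-k_a}(1+O(\eta))$. Since
$n_a+\lceil k_a/2\rceil\ge k_a$, the function $F$ differs there by at most
$(C\theta+C\eta+o(1))\cM$ from a function holomorphic near
$\overline{D_a}$. The maximum principle and \eqref{eq:circles} yield
\[
 e^{-\varepsilon\rho^2/4}\le e^{-\varepsilon\rho^2}+C\theta+C\eta+o(1).
\]
This is false if we choose first $\theta$ small, then $\eta$ small, and
finally $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
Let $\gamma'$ be small in terms of $K,\rho,\delta,\gamma$, and choose
$\eta$ so that Lemmas~\ref{lem:zeros} and~\ref{lem:poles} apply. We build
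a list of independent functionals $x_1,\ldots,x_d\in\cR^*$. Start with
$B=\emptyset$ and an orthonormal basis of the subspace in
Lemma~\ref{lem:zeros}.

Let $\cC$ be the common kernel of the current list. As long as
$\dim\cC\ge\delta L^2$, apply Lemma~\ref{lem:poles}. In case (1), append
the functional found there. In case (2), append the $3k_a$ components of
$\Psi_a$ and add $a$ to $B$. Divide each appended functional by $L^2$, so
that its norm is at most one. When the process stops,
\begin{equation}\label{eq:count}
 d>m-\delta L^2,\qquad3\sum_{a\in B}k_a\le\frac9{16}m_1+\delta L^2.
\end{equation}
The second inequality holds because the list never has more than $m$
members. By Lemma~\ref{lem:rows}, every $x_j$ is $B$-attainable with bound
$e^{C'L}$.

The component of a functional orthogonal to the current list is its
restriction to $\cC$. Hence appending $l$ functionals multiplies the
volume spanned by the list by at least $(\kappa/L^2)^l$. Thus the singular
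values of the map
\[
 \bbR^d\to\cR^*,\qquad(c_j)\mapsto\sum_jc_jx_j,
\]
have product at least $e^{-2\gamma'L^2d}$. Each is at most
$\sqrt d\le CL$. The number of them below $e^{-\gamma L^2/2}$ is therefore
at most $(4\gamma'/\gamma+o(1))d$, which is at most $\delta L^2$ if
$\gamma'$ is small. We obtain a subspace $W\subset\cR^*$ with
$\dim W\ge m-2\delta L^2$ whose unit vectors are $B$-attainable with bound
$e^{\gamma L^2/2+C'L}$. Choose attaining functions for an orthonormal
basis of $W$ and extend linearly.

Use orthonormal bases of the spaces $R_a$ as coordinates on $\cR^*$.
Select a set $I$ of $\dim W$ coordinates for which the corresponding minor
of a basis of $W$ has maximal modulus. By Cramer's rule, the restriction
$W\to\bbR^I$ has an inverse with entries bounded by one, hence with norm
at most $m$. Add to $B$ every centre that has a coordinate outside $I$.
There are at most $2\delta L^2$ such centres, so \eqref{eq:count} gives
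\eqref{eq:B}.

Given $x\in(\bigoplus_{a\notin B}R_a)^*$, extend it by zero to $\bbR^I$,
lift it to $W$, and let $f^x$ be the attaining function. For large $L$ we
have $\|f^x\|_*\le e^{\gamma L^2}\|x\|$, as required.
\end{proof}

\section{Nonuniqueness on arbitrary sets}\label{sec:global}

We now glue the solutions given by Proposition~\ref{prop:square}.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
\textit{Step 1.} We first fix the parameters. Choose $0<\alpha<1$ such
that the left side of \eqref{eq:weighted} is less than $4(1-\alpha)$. Let
$K$ bound the number of points of $\Lambda$ in any closed disk of radius
one. Choose $\beta,\delta>0$ and an integer $J$ such that
\begin{equation}\label{eq:parameters}
 2\Big(16K\beta+\frac{4K}J\Big)+3K\delta\le\frac\alpha4,
\end{equation}
and put $\varepsilon=\alpha/4$ and $\gamma=\varepsilon\beta/4$. Set
$\eta_0=1/2$. Given $\eta_j$, let $\rho_j=\eta_j/4$, and let $\eta_{j+1}$
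be the number $\eta$ supplied by Proposition~\ref{prop:square} for
$K,\rho_j,\delta,\gamma$. We discard the finitely many groups with
diameter greater than $\eta_J$. Let $L$ be large in terms of $\Lambda$ and
all these parameters.

Tile the plane by the cells $Q_w=w+[-L/2,L/2)^2$, where
$w\in L(\bbZ+i\bbZ)$. Then
\begin{equation}\label{eq:cellweight}
 \#(\Lambda\cap Q_w)+\tfrac14\#(\Lambda_\odd\cap Q_w)\le4(1-\alpha)L^2.
\end{equation}
Let $Q_w'$ be the concentric square of side $(1-2\beta)L$. At most
$16K\beta L^2$ points of $\Lambda$ lie in $Q_w\setminus Q_w'$.

\textit{Step 2.} Call $\lambda\in\Lambda$ \emph{$j$-exceptional} if
$\eta_{j+1}<|\lambda-\lambda'|\le\eta_j$ for some $\lambda'\in\Lambda$. A
point is $j$-exceptional for at most $K$ values of $j$. So each cell has
an index $j=j(w)<J$ for which at most $4KL^2/J$ points of
$\Lambda\cap Q_w'$ are $j$-exceptional. Let $\Lambda_w$ consist of the
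other points of $\Lambda\cap Q_w'$. Then
\begin{equation}\label{eq:lost}
 z_w:=\#\big((\Lambda\cap Q_w)\setminus\Lambda_w\big)
 \le\Big(16K\beta+\frac{4K}J\Big)L^2.
\end{equation}
Two points of $\Lambda_w$ are at distance at most $\eta_{j+1}$ or greater
than $\eta_j$. Since $2\eta_{j+1}\le\eta_j$, the first alternative is an
equivalence relation. Take its classes as clusters, and take one point of
each class as its centre. After translation by $-w$, this is an
$(L,\eta_{j+1})$-configuration with $\rho=\rho_j$. Denote its set of
centres by $A_w$, and its parameters by $m(w)$, $m_1(w)$ and $n_a$.

A group that meets $\Lambda_w$ lies in $Q_w$ and meets only one cluster.
An odd cluster either contains an entire odd group, or meets a group that
has a point outside $\Lambda_w$. Hence
\begin{equation}\label{eq:oddcount}
 m_1(w)\le\#(\Lambda_\odd\cap Q_w)+z_w.
\end{equation}

\textit{Step 3.} Fix an odd integer $N$ with $N^2\ge4/\alpha$, and form
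blocks of $N\times N$ cells centred at the points of $NL(\bbZ+i\bbZ)$.
Put $n(w)=\sum_{a\in A_w}n_a$, so that $n(w)\le2L^2$. In each block,
colour the cells with colours $1$ and $2$, using both, so that the two
sums of $n(w)$ differ by at most $2L^2$. To do so, give the first two
cells different colours, and give each later cell the colour with the
smaller current sum. Let $\mathcal W_i$ be the set of all $w$ of colour
$i$, and write $i'=3-i$.

Let $Z_i$ list the centres $a\in A_w$, $w\in\mathcal W_i$, with
multiplicities $n_a$. In each block, add copies of a corner point to the
shorter of the two lists until they have equal length. The common length
is at most $\frac12\sum_wn(w)+L^2$, the sum being over the block. Choose
$w_*\in\mathcal W_1$ and a point $b_*\in Q_{w_*}'$ outside all the disks
$\overline{D_a}$. With $h=NL$ in \eqref{eq:product}, define
\[
 P_1=(z-b_*)P_{Z_1},\qquad P_2=P_{Z_2}.
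\]

For $w\in\mathcal W_i$ and $a\in A_w$, the function
\[
 \Gamma_a=\frac{P_i}{(z-a)^{n_a}P_{i'}}
\]
is holomorphic and has no zeros near $\overline{D_a}$. Put
\[
 R_a=\operatorname{span}_{\bbR}
 \Big\{\frac{\Gamma_a(\lambda)}{z-\lambda}:\lambda\in S_a\Big\}
 \subset J(p_a).
\]
This space has real dimension $k_a$. Proposition~\ref{prop:square},
translated to the cell $Q_w$, gives a set $B_w\subset A_w$ and a linear
map $x_w\mapsto f_w$. If $\|x_w\|\le1$, then
\begin{equation}\label{eq:fw}
 |f_w(z)|\le e^{\gamma L^2+\sqrt L|z-w|},\qquad
 z\notin\bigcup_{a\in A_w}D_a.
\end{equation}

\textit{Step 4.} Call a point of $\Lambda\cap Q_w$ \emph{retained} if it
belongs to a cluster $S_a$ with $a\in A_w\setminus B_w$. Let $d(w)$ be
the number of points of $\Lambda\cap Q_w$ that are not retained. By
\eqref{eq:n} and \eqref{eq:B},
\[
 \frac{n(w)}2+d(w)
 \le\frac14\Big(m(w)+\frac{m_1(w)}4\Big)+3K\delta L^2+z_w.
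\]
By \eqref{eq:parameters}--\eqref{eq:oddcount}, the right side is at most
$(1-3\alpha/4)L^2$. Thus, in each block, the length of either list $Z_i$
plus the number of non-retained points is at most
\[
 M:=\lfloor(1-\alpha/2)N^2L^2\rfloor.
\]
Let $Z$ list the non-retained points, together with enough corner points
to make this total exactly $M$ in every block. Put $H=P_Z$.
Lemma~\ref{lem:product}, applied to the concatenation of $Z$ and $Z_i$,
gives
\begin{equation}\label{eq:HP}
 \log|H(z)P_i(z)|\le\frac\pi2\Big(1-\frac\alpha2\Big)|z|^2+o(|z|^2),
 \qquad i=1,2.
\end{equation}

Define $E_w(z)=\exp(\varepsilon(2\bar wz-|w|^2))$, so that
$|E_w(z)|=e^{\varepsilon|z|^2-\varepsilon|z-w|^2}$. For a family $x=(x_w)$
with all $\|x_w\|\le1$, set
\[
 X_i=\sum_{w\in\mathcal W_i}E_wf_w+\sum_{w\in\mathcal W_{i'}}E_w,
 \qquad U_i=HP_iX_i,\qquad i=1,2.
\]
By \eqref{eq:fw}, the series converge to meromorphic functions, and
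$|X_i(z)|\le Ce^{\varepsilon|z|^2}$ outside the disks $D_a$, with $C$
independent of $z$. The poles of $X_i$ are cancelled by $HP_i$, so $U_i$
is entire. By \eqref{eq:HP}, the maximum principle on the disks, and
$\varepsilon<\pi\alpha/4$, the growth condition in \eqref{eq:goal} holds.

\textit{Step 5.} We choose $x$ so that the sampling condition holds. Let
$w\in\mathcal W_i$, and let $Q_w''$ be the concentric square of side
$(1-\beta)L$. It contains the closed disks of this cell. For $z\in Q_w''$
and another cell centre $w'$, each coordinate of $w'-w$ is zero or has
modulus at least $L$. Therefore
\[
 |z-w'|^2-|z-w|^2\ge\beta|w'-w|^2,\qquad|z-w'|\le2|w'-w|.
\]
Using \eqref{eq:fw} and $\gamma=\varepsilon\beta/4$, we obtain, for large
$L$,
\begin{equation}\label{eq:dominant}
 \frac{X_i}{E_w}=f_w+\zeta,\qquad\frac{X_{i'}}{E_w}=1+\zeta',\qquad
 |\zeta|,|\zeta'|\le e^{-\varepsilon\beta L^2/2}\quad\text{on }Q_w'',
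\end{equation}
with $\zeta,\zeta'$ holomorphic there. On the circles $\partial D_a$,
$a\in A_w$, it follows that
\[
 \Big|\frac{X_i}{X_{i'}}-f_w\Big|
 =\Big|\frac{\zeta-\zeta'f_w}{1+\zeta'}\Big|
 \le e^{-\varepsilon\beta L^2/5}.
\]
Hence the functional
\[
 \mathcal N_w(x):\ \mu\longmapsto\sum_{a\in A_w\setminus B_w}
 \re\Big\langle\mu_a,(z-a)^{n_a}\Big(\frac{X_i}{X_{i'}}-f_w\Big)\Big\rangle_a
\]
on $\bigoplus_{a\in A_w\setminus B_w}R_a$ has norm at most one when $L$
is large. This choice of $L$ is uniform in $w$ and $x$.

The series defining $X_1,X_2$ converge uniformly in $x$ on each circle.
So $x\mapsto(-\mathcal N_w(x))_w$ is a continuous self-map of the product
of the closed unit balls, with the product topology. The
Schauder--Tychonoff theorem gives a fixed point. For this $x$,
Proposition~\ref{prop:square} yields
\[
 \re\big\langle\mu_a,(z-a)^{n_a}X_i/X_{i'}\big\rangle_a=0,\qquad
 a\in A_w\setminus B_w,\quad\mu_a\in R_a.
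\]
For these $a$, the function $(z-a)^{n_a}X_i/X_{i'}$ is holomorphic near
$\overline{D_a}$, and its product with $\Gamma_a$ is $U_i/U_{i'}$. Taking
$\mu_a=\Gamma_a(\lambda)/(z-\lambda)$ shows that $U_i/U_{i'}$ is finite
and purely imaginary at each $\lambda\in S_a$. Thus
$\re(U_1\overline{U_2})=0$ at every retained point. If
$\lambda\in\Lambda\cap Q_w$ is not retained, then $H(\lambda)=0$, and
$X_{i'}$ has no pole in $Q_w$. So $U_{i'}(\lambda)=0$, and the same
identity holds.

Finally, \eqref{eq:dominant} shows that neither $U_1$ nor $U_2$ vanishes
identically. It also shows that $U_1/U_2=P_1X_1/(P_2X_2)$ is holomorphic
at $b_*$ and vanishes there. This quotient is therefore nonconstant, and
$U_1,U_2$ are linearly independent. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take single points as groups, so that $\Lambda_\odd=\Lambda$. The left
side of \eqref{eq:weighted} is then $\frac54D^+(\Lambda)<4$.
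\end{proof}

\section{Sampling sets of density close to four}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp} and
Corollary~\ref{cor:main}. For entire functions $F,G$, write
$W=FG'-F'G$. The next lemma is a finite-order version of the argument in
\cite[Theorem~3.3]{Jaming2014}.

\begin{lemma}\label{lem:twolines}
Suppose that $|F(a+t)|^2-|G(a+t)|^2$ and $|F(a+te^i)|^2-|G(a+te^i)|^2$
are $O(t^{k+1})$ as $t\to0$ in $\bbR$. Then $W$ vanishes to order at
least $k$ at $a$.
\end{lemma}

\begin{proof}
We may assume that $a=0$ and $FG\not\equiv0$. Write $F=z^rF_1$ and
$G=z^rG_1$, where $F_1(0),G_1(0)$ are not both zero. Then
$W=z^{2r}(F_1G_1'-F_1'G_1)$, so we may assume that $2r<k$. On both lines,
$|F_1|^2-|G_1|^2=O(t^{k+1-2r})$. In particular, $|F_1(0)|=|G_1(0)|\ne0$.
Near zero, write $\log(G_1/F_1)=\sum_jh_jz^j$. Then
\[
 \re h_j=\re(h_je^{ij})=0,\qquad1\le j\le k-2r.
\]
Since $\sin j\ne0$, these $h_j$ vanish. The identity
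$W=z^{2r}F_1G_1(\log(G_1/F_1))'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose an integer $k\ge1$ and a square lattice $\Gamma$ of density $d$
such that $kd>2$ and $(2k+2)d<D$. For $a\in\Gamma$ and $t>0$, consider the
group of $2k+2$ points
\[
 S(a,t)=\{a+jt:-1\le j\le k\}\cup\{a+jte^i:1\le j\le k\}.
\]
Fix $t_0>0$ so small that groups with different centres and parameters at
most $t_0$ are disjoint.

For $F,G\in F^2(\bbC)$, Cauchy's estimate gives
$|W(z)|\le Ce^{\pi(|z|+1)^2}$. Since $kd>2$, Jensen's formula shows that
$W\equiv0$ whenever $W$ vanishes to order $k$ at all but finitely many
points of $\Gamma$.

We claim that for every $r\ge0$ and $l\ge1$ there are $r'>r+1$ and
$0<t\le t_0/l$ with the following property. If $\|F\|,\|G\|\le1$ and
$|F|=|G|$ on $S(a,t)$ for all $a\in\Gamma$ with $r\le|a|<r'$, then
\begin{equation}\label{eq:smallW}
 \max_{|z|\le1}|W(z)|\le1/l.
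\end{equation}
Otherwise, take counterexamples with $r'\to\infty$ and $t\to0$. By
Montel's theorem, a subsequence converges locally uniformly to a pair
$F,G\in F^2(\bbC)$ with $W\not\equiv0$. By Rolle's theorem, the limit
satisfies the hypothesis of Lemma~\ref{lem:twolines} at every
$a\in\Gamma$ with $|a|\ge r$. Hence $W\equiv0$, a contradiction.

Apply the claim successively to obtain $0=r_0<r_1<\cdots$ and
$t_l\le t_0/l$. Let $\Lambda$ be the union of the groups $S(a,t_l)$ with
$a\in\Gamma$ and $r_{l-1}\le|a|<r_l$. These groups have even cardinality
and form a grouping, and $D^+(\Lambda)=(2k+2)d<D$.

Suppose that $F,G\in F^2(\bbC)$ have equal moduli on $\Lambda$. After a
common scaling, \eqref{eq:smallW} holds for every $l$. So $W\equiv0$, and
$F=c_1H$, $G=c_2H$ for some nonzero $H\in F^2(\bbC)$. The set $\Lambda$
has uniform density greater than one, so Jensen's formula shows that $H$
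does not vanish on all of $\Lambda$. Therefore $|c_1|=|c_2|$, and $F,G$
differ by a unimodular factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows from Theorems~\ref{thm:main} and~\ref{thm:sharp}. The
left side of \eqref{eq:weighted} equals $D^+(\Lambda)$ for even groups and
$\frac{13}{12}D^+(\Lambda)$ for triples. Thus Theorems~\ref{thm:group}
and~\ref{thm:sharp} give (2) and (3). Part (4) follows from
Theorem~\ref{thm:main}, since $2/(\sqrt3\cdot0.61^2)<16/5$.
\end{proof}

\end{document}
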